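\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ee}{\mathbf e}
\newcommand{\pure}{\mathrm{pure}}
\newcommand{\tinv}{\theta^{\mathrm{inv}}}
\newcommand{\Tbar}{\overline{\Theta}}
\newcommand{\obar}{\overline{\omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
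\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}

\title[The pure theta divisor via theta series]{The pure extension of the theta divisor via theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botero, Burgos Gil, Holmes and de Jong have shown that the pure weight~2 extension of the universal theta divisor is the sum of its Zariski closure and the divisor of a tropical theta function, and that Moret-Bailly's key formula extends accordingly. We give a short proof of their theorem. Over the complex numbers it is read off from the leading term of the theta series. A $q$-expansion principle then carries it to the integers, characteristic two included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the effective divisors that induce a given principal polarisation on an abelian variety, the symmetric ones are called \emph{theta divisors}. By the theorem of the cube such a divisor $\Theta$ is \emph{pure of weight~2}: it satisfies $[n]^*\Theta\sim n^2\Theta$ for every integer $n$. Purity is lost when the abelian variety degenerates and $\Theta$ is replaced by its closure. The main theorem of Botero--Burgos Gil--Holmes--de Jong \cite{bbhj} identifies the correction that restores it, and our purpose is to give a simpler proof of that theorem.

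\subsection{The universal theta divisor}

Fix $g\ge1$. Let $N_g$ be the stack over $\Z$ of principally polarised abelian varieties of dimension $g$ with a theta divisor. Its universal family $\pi\colon N_{g,1}\to N_g$ has a zero section $e$, a theta divisor $\Theta$ and a symmetric rigidified line bundle $L=\cO(\Theta)\otimes\pi^*e^*\cO(-\Theta)$. With $\omega$ the Hodge line bundle, Moret-Bailly's \emph{key formula} \cite{mb} is an isomorphism
\begin{equation}\label{eq:key}
L^{\otimes8}\cong\cO(8\Theta)\otimes\pi^*\omega^{\otimes-4}.
\end{equation}

\subsection{Extending the key formula}

Let $\overline N_{g,1}\to\overline N_g$ be the mixed Delaunay--Voronoi compactification of $\pi$. The semiabelian scheme over $\overline N_g$ provides an extension $\obar$ of $\omega$. The bundle $L$ has a unique extension $L^{\pure}$ to which the isomorphisms $[n]^*L\cong L^{\otimes n^2}$ extend. This is a limit of $\Q$-line bundles on blowups of $\overline N_{g,1}$, and can be viewed as an adelic line bundle in the sense of Yuan--Zhang \cite{yz} or as a log b-line bundle in the sense of \cite{bbhj}.

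Write $\Tbar$ for the Zariski closure of $\Theta$. A point of the tropicalisation of $\overline N_{g,1}$ determines a flat real torus, a point on it, and a $2$-torsion point, the tropical theta characteristic. The \emph{invariant tropical theta function} $\tinv$ is half the squared distance between these two points; see \eqref{eq:tinv}. It is a normalised form of the tropical theta function of Mikhalkin--Zharkov \cite{mz}. Put
\[
\Theta^{\pure}=\Tbar+\dv\tinv .
\]

\begin{theorem*}[\cite{bbhj}]\leavevmode
\begin{itemize}
\item[(i)] The Weil divisor $8\Tbar$ on $\overline N_{g,1}$ has a canonical Cartier structure. In fact it underlies exactly one Cartier divisor extending $8\Theta$, namely the schematic closure of $8\Theta$.
\item[(ii)] The key formula \eqref{eq:key} extends to an isomorphism
\[
L^{\pure,\otimes8}\cong\cO(8\Theta^{\pure})\otimes\pi^*\obar^{\otimes-4}
\]
of log b-line bundles, and of adelic line bundles, on $\overline N_{g,1}$ over $\Z$. Thus $8\Theta^{\pure}$ is pure of weight~2 up to a pullback along $\pi$.
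\end{itemize}
\end{theorem*}

The second sentence of (i) is a small addition to \cite{bbhj}, where the Cartier structure is specified by a section of an auxiliary line bundle. It is of interest because $\overline N_{g,1}$ is not normal at the prime two.

\subsection{Main tools}

The proof in \cite{bbhj} computes a cocycle for the tropicalisation of the universal log line bundle, and uses it to extend $L$. It then flattens $\pi$ by passing to a root stack, and applies the cohomology computations of Alexeev--Nakamura \cite{an}. Finally it compares their models with Moret-Bailly models by means of Berkovich skeleta \cite{djs}, so as to apply the key formula for degenerating abelian varieties \cite{pinceaux}.

We need none of these steps, and we use the key formula only on the interior. From \cite{bbhj} we take the definitions and the construction of the space $\overline N_{g,1}$, without which the theorem cannot be stated. The argument has three parts.
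\begin{enumerate}
\item On a complex toroidal chart, the theta series divided by its leading term is an equation for $\Tbar$. The exponent of that term is $\tinv$ minus a function which is quadratic along the fibres.
\item The quadratic function cancels from $\vartheta(2z)/\vartheta(z)^4$. So over $\CC$ the two sides of (ii) differ by a bounded function $c$ with $[2]^*c=4c$, and such a function is zero.
\item The boundary strata are flat over $\Z$, so the statement over $\CC$ implies the statement over $\Z$.
\end{enumerate}

Each part adapts a classical idea. Dividing a theta series by its leading term goes back to Mumford \cite{mumford} and Namikawa \cite{namikawa}; see also \cite{an}. Part (2) and our construction of $L^{\pure}$ are Tate's limit argument, as used in \cite[Theorem~6.1.3]{yz}. Part (3) is the mechanism behind the $q$-expansion principle, for which see \cite[Chapter~V]{fc}. The closest results preceding \cite{bbhj} are the computation of the b-divisor of $\theta_{1,1}^8$ for $g=1$ over $\CC$ by Burgos Gil--Kramer--K\"uhn \cite{bkk}, the description of the b-divisor of the invariant metric on Siegel--Jacobi forms in \cite{sj}, and the formula of de Jong--Shokrieh \cite{djs} for canonical local heights over a discretely valued field.

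\subsection{Overview of the paper}

Sections~\ref{sec:log} and~\ref{sec:tor} fix the language and describe the compactification. We construct $L^{\pure}$ in Section~\ref{sec:pure}, study the theta series in Section~\ref{sec:series}, and prove the theorem in Section~\ref{sec:proof}.

\medskip
\noindent\textbf{Terminology.} Log structures are fine and saturated. Local statements about a stack refer to schemes smooth over it. We write $\ee(x)=\exp(2\pi ix)$, and $b[v]=b(v,v)$ for a bilinear form $b$.

\section{Background on logarithmic geometry}\label{sec:log}

Let $X$ be an algebraic stack with log structure, of finite type over $k=\Z$ or $\CC$. We assume that $X$ is \emph{log flat}: fppf locally it has a strict flat map to some $\Spec k[P]$. Let $U\subset X$ be the open substack where the log structure is trivial. It is schematically dense. We call local sections of $\mathsf M_X^{\mathrm{gp}}$ \emph{monomials}. A monomial restricts to a unit on $U$, and is determined by that unit.

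\subsection{Conical functions}

Each geometric point $x$ has a cone $\sigma_x=\Hom(\overline{\mathsf M}_{X,x},\R_{\ge0})$. If $y$ specialises to $x$ then $\sigma_y$ is a face of $\sigma_x$, with equality if the two points lie in the same stratum. A \emph{conical function} is a family of real functions on the cones $\sigma_x$, homogeneous of degree one and compatible with these face maps. It is \emph{continuous}, or rational piecewise linear (\emph{PL}), if it is so on each cone. It is \emph{strict piecewise linear} (\emph{sPL}) if it is integral and linear on each cone. Locally an sPL function is the class $\overline m$ of a monomial $m$, and it has a Cartier divisor $\dv\overline m=\dv m$.

Conical functions can be pulled back. A subdivision $X'\to X$, which is locally pulled back from a toric modification, does not change the space of conical functions or that of continuous ones. Indeed it is proper, and the points over $x$ whose cones contain a given vector of $\sigma_x$ form a non-empty connected set.

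\subsection{Log b-line bundles}

We phrase the definitions of \cite[\S2.9]{bbhj} as follows, keeping only the continuous case. A \emph{log line bundle} $\fL$ is an $\mathsf M_X^{\mathrm{gp}}$-torsor, and we call its local sections \emph{frames}. A \emph{conical section} $\nu$ assigns to each frame $s$ a continuous conical function $\nu(s)$ on its domain, compatibly with restriction, so that
\[
\nu(ms)=\overline m+\nu(s)
\]
for all monomials $m$. The pair $(\fL,\nu)$ is a \emph{log b-line bundle}. Any two conical sections of $\fL$ differ by a continuous conical function $c$ on $X$, and we write $(\fL,\nu)(c)=(\fL,\nu+c)$. Like conical functions, conical sections can be specified on a subdivision.

A line bundle becomes a log b-line bundle by letting $\nu$ vanish on its local generators. Conversely, if all $\nu(s)$ are sPL then $(\fL,\nu)$ is a line bundle, generated by the frames with $\nu(s)=0$. For a Cartier divisor $D$ one sets $\cO(D+\dv c)=\cO(D)(c)$.

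Suppose that $\nu$ is a limit, uniformly on compact subsets of each cone, of conical sections $\nu_j$ with PL values. Each $(\fL,\nu_j)$ is a $\Q$-line bundle on a subdivision. Non-negative PL functions have effective divisors, so these $\Q$-line bundles form a Cauchy sequence for the boundary topology of \cite{yz}. Their limit is the \emph{adelic line bundle} attached to $(\fL,\nu)$. An isomorphism between such log b-line bundles therefore induces one between the adelic line bundles.

\begin{lemma}\label{lem:smooth}
Suppose that $X$ is log smooth over $k$. If $\fL$ is a log line bundle and $\mathcal L$ is a line bundle on $X$, then every isomorphism $\fL|_U\cong\mathcal L|_U$ extends to an isomorphism $(\fL,\nu)\cong\mathcal L$ for a unique $\nu$.
\end{lemma}

\begin{proof}
A log smooth $X$ is normal, and locally every unit on $U$ is a monomial \cite[Theorems~4.1 and~11.6]{kato}. Apply this to the ratio of a frame of $\fL$ and a generator of $\mathcal L$.
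\end{proof}

\subsection{A $q$-expansion principle}

\begin{lemma}\label{lem:q}
Suppose that $k=\Z$.
\begin{itemize}
\item[(a)] Every point of $X$ is a specialisation of a point of characteristic zero with the same cone. Hence a conical function on $X$ is sPL, or continuous, as soon as its pullback to $X_\CC$ is.
\item[(b)] A regular function on $U$ which extends to $X_\CC$ extends to $X$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $X=\Spec R$ with $R$ flat over $\Z[P]$. The strata of $\Spec\Z[P]$ are flat over $\Z$, hence so are those of $X$. This gives (a).

For (b), let $t$ be an interior element of $P$, so that $U=\Spec R[1/t]$. The group $\Z[P]/t^j\Z[P]$ is free, so $R/t^jR$ is flat over $\Z$ and injects into $(R/t^jR)\otimes\CC$. If $F\in R$ and $F/t^j$ is regular on $X_\CC$, it follows that $F\in t^jR$.
\end{proof}

\section{Toroidal compactifications}\label{sec:tor}

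From now on $X=\overline N_{g,1}$ and $U=N_{g,1}$. We recall what is needed of the construction of $X$ in \cite[\S\S4.2, 4.3, 6.2]{bbhj}, which rests on the work of Faltings--Chai and Kajiwara--Kato--Nakayama.

\subsection{The logarithmic moduli problem}

The stack $A_{g,1}^{\log}$ classifies log abelian varieties with a point and a principal polarisation, the latter given by a biextension $\fP$. The stack $N_{g,1}^{\log}$ classifies in addition a symmetric rigidified log line bundle $\fL$ with
\[
\fP\cong(p_1+p_2)^*\fL\otimes p_1^*\fL^\vee\otimes p_2^*\fL^\vee .
\]
The universal $\fL$ restricts to $L$ on $U$. Pull this relation back along $(1,-1)$, and then along $(n,1)$. Bilinearity of $\fP$ and induction give
\begin{equation}\label{eq:cube}
\fL^{\otimes2}\cong\Delta^*\fP,\qquad [n]^*\fL\cong\fL^{\otimes n^2}\quad(n\in\Z),
\end{equation}
where $\Delta$ is the diagonal. These extend the canonical isomorphisms over $U$, so they are compatible with composition of the maps $[n]$.

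Admissible fans define subdivisions of $A_{g,1}^{\log}$ and $N_{g,1}^{\log}$ which are proper algebraic stacks over $\Z$, and $X$ is one of them. We use two facts about these.
\begin{itemize}
\item[(T1)] Those of $A_{g,1}^{\log}$ are log smooth over $\Z$. One of them, say $Y$, is smooth over $\Z$ and maps to a smooth toroidal compactification $\overline A_g$ of $A_g$. See \cite[\S VI.1]{fc}, \cite[Theorem~8.1]{kkn4} and \cite[Theorem~1.7]{kkn7}.
\item[(T2)] Those of $N_{g,1}^{\log}$ are log flat over $\Z$ and log smooth over $\CC$. Indeed $N_{g,1}^{\log}\to A_{g,1}^{\log}$ is a torsor under the $2$-torsion, which is finite and log flat, and Kummer \'etale away from two \cite[Proposition~18.1]{kkn4}.
\end{itemize}
The endomorphism $[n]$ of $N_{g,1}^{\log}$ induces a morphism $[n]\colon X_n\to X$ from a subdivision $X_n$ of $X$. Hence $[n]^*$ acts on the conical functions on $X$.

\subsection{The fan and the tropical theta function}

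Let $W=\Z^g$ and $\rho\in W$. Consider pairs $(b,l)$ of a symmetric bilinear form and a linear form on $W$. Each $w\in W$ defines a linear function of $(b,l)$,
\[
\mu_w(b,l)=\tfrac12\,b[w-\rho/2]+l(w-\rho/2).
\]
Let $\Lambda_\rho$ be the lattice of integral pairs on which all the differences
\[
(\mu_w-\mu_0)(b,l)=\tfrac12\,b(w,w-\rho)+l(w)
\]
are integers. Each $8\mu_w$ is also integral on $\Lambda_\rho$.

The cones of $X$ come from the mixed Delaunay--Voronoi fans in the spaces $\Lambda_\rho\otimes\R$. These are supported on the pairs with $b$ positive semi-definite with rational radical and $l=b(v,-)$ for some $v\in W_\R$. Multiplication by $n$ acts as $(b,l)\mapsto(b,nl)$. The only special feature of the fan that we use is part of its definition: for every cone $\sigma$ there is a $w_\sigma\in W$ such that
\begin{equation}\label{eq:lead}
\mu_w\ge\mu_{w_\sigma}\quad\text{on $\sigma$, for all }w\in W.
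\end{equation}

The invariant tropical theta function is
\begin{equation}\label{eq:tinv}
\tinv(b,l)=\tfrac12\min_{w\in W}b[v+w-\rho/2]=\min_{w\in W}\mu_w(b,l)+\tfrac12\,b[v].
\end{equation}
The first expression depends only on the flat torus defined by $b$ and on its points $v$ and $\rho/2$, so it is a conical function on $X$. The second is obtained by expanding the square, and is the difference $\theta^{\mathrm{pl}}-\theta^{\mathrm{sm}}$ by which $\tinv$ is defined in \cite{bbhj}. Its continuity will come out of our proof.

\subsection{Complex charts}

View the product $\cH_g\times\CC^g$ of Siegel space and $\CC^g$ as an open subset of $\Lambda_\rho\otimes\CC$. For $\rho,\epsilon\in W$ consider the series
\begin{equation}\label{eq:series}
\vartheta(\tau,z)=\sum_{w\in W}(-1)^{\epsilon\cdot w}\,\ee\bigl(\mu_w(\tau,z)\bigr),
\end{equation}
which converges absolutely and uniformly on compact sets. Up to a constant it is Riemann's theta function with characteristic $(-\rho/2,\epsilon/2)$. As $\rho$ and $\epsilon$ vary modulo two, its divisor runs once through the theta divisors of $\CC^g/(\Z^g+\tau\Z^g)$.

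Put $\cD=(\cH_g\times\CC^g)/\Lambda_\rho$, an open subset of the torus $T=(\Lambda_\rho\otimes\CC)/\Lambda_\rho$. For a cone $\sigma$ let $\cD_\sigma$ be the interior of the closure of $\cD$ in the affine toric variety $T_\sigma$. It is stable under the compact torus $(\Lambda_\rho\otimes\R)/\Lambda_\rho$. By the description of the topology of $T_\sigma$ in \cite[\S I.1]{amrt}, each point of $\cD_\sigma$ has a neighbourhood contained in the closure of $K+i\sigma$ for some compact $K\subset\cD$.
\begin{itemize}
\item[(T3)] The map $\cD\to U(\CC)$ classifying the divisor of $\vartheta$ and the point $z$ extends to a strict \'etale map $\cD_\sigma\to X(\CC)$, compatible with tropicalisation. These charts cover $X(\CC)$ as $\rho$, $\epsilon$ and $\sigma$ vary. On each of them $dz=dz_1\wedge\dots\wedge dz_g$ generates $\pi^*\obar$. The same holds for refinements of the fan.
\end{itemize}
For $A_{g,1}$ this is the classical construction of toroidal compactifications \cite[Chapter~III]{amrt}, \cite[\S\S IV.5, VI.1]{fc}, which agrees with the logarithmic one \cite{kkn1,kkn4,kkn7}. Passing to the Kummer \'etale cover in (T2) replaces the lattice of all integral $(b,l)$ by the stabiliser of the divisor of $\vartheta$. Translation by $(b,l)$ multiplies the $w$-th term of \eqref{eq:series} by $\ee(\mu_w(b,l))$, so that stabiliser is $\Lambda_\rho$.

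\section{Pure extensions}\label{sec:pure}

Let $\delta$ be the sPL function on $\overline A_g$ whose divisor is the boundary. A subdivision of $X$ maps to $Y$, so we may regard $\delta$ as a PL function on $X$. It depends only on $b$, so $[n]^*\delta=\delta$. It is positive away from the origin of each cone, since $b=0$ forces $l=0$.

For a conical function $c$ on $X$ or $X_\CC$ put $\|c\|=\sup|c|/\delta$, and call $c$ \emph{bounded} if this is finite. By quasi-compactness, boundedness can be tested one cone at a time. Thus continuous conical functions are bounded. So is $\tinv$, because $0\le\tinv(b,l)\le\frac12\max_{u\in[0,1]^g}b[u]$.

\begin{lemma}\label{lem:tate}
We have $\|[2]^*c\|\le\|c\|$. In particular, a bounded conical function with $[2]^*c=4c$ is zero.
\end{lemma}

\begin{proof}
Apply $[2]^*$ to the inequality $|c|\le\|c\|\,\delta$.
\end{proof}

A conical section $\nu$ of $\fL$ induces a conical section $j\nu$ of $\fL^{\otimes j}$, and for $j\ne0$ every conical section of $\fL^{\otimes j}$ arises uniquely in this way. By \eqref{eq:cube} we may compare $[n]^*\nu$ with $n^2\nu$.

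\begin{proposition}\label{prop:pure}
On $X$ there is a unique conical section $\nu$ of $\fL$ such that $[n]^*\nu=n^2\nu$ for all $n\in\Z$. It is a uniform limit of sections with PL values, and the adelic line bundle attached to $L^{\pure}=(\fL,\nu)$ is the unique pure adelic extension of $L$.
\end{proposition}

\begin{proof}
As $Y$ is regular, the line bundle $\Delta^*\fP|_{A_{g,1}}$ extends to a line bundle on $Y$. By Lemma~\ref{lem:smooth} this gives a conical section of $\Delta^*\fP$ with sPL values (compare \cite[\S2.4]{bfim}). Pull it back to a subdivision of $X$ and divide by two. By \eqref{eq:cube} we obtain a conical section $\nu_0$ of $\fL$ on $X$ with PL values.

Put $\nu_j=4^{-j}[2^j]^*\nu_0$. Lemma~\ref{lem:tate} gives $\|\nu_{j+1}-\nu_j\|\le4^{-j}\|\nu_1-\nu_0\|$, so the $\nu_j$ converge to a conical section $\nu$ with $[2]^*\nu=4\nu$. The same lemma shows that $\nu$ is unique and, when applied to $c=[n]^*\nu-n^2\nu$, that $[n]^*\nu=n^2\nu$ for all $n$.

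Finally, two pure adelic extensions of $L$ differ by an adelic divisor $D$ with $D|_U=0$ and $[2]^*D=4D$. Such a $D$ lies between $-C\dv\delta$ and $C\dv\delta$ for some $C$. Applying $[2]^*$ replaces $C$ by $C/4$, so $D=0$.
\end{proof}

\section{Theta series at the boundary}\label{sec:series}

In this section we work over $\CC$.

\subsection{Zariski closure of the theta divisor}

\begin{proposition}\label{prop:series}
The function $h_\sigma=\ee(-\mu_{w_\sigma})\,\vartheta$ extends holomorphically to $\cD_\sigma$, where it is an equation for $\Tbar$. In particular $\Tbar$ is a Cartier divisor on $X_\CC$.
\end{proposition}

\begin{proof}
We have $h_\sigma=\sum_w\pm\chi_w$, where $\chi_w=\ee(\mu_w-\mu_{w_\sigma})$ is a character of $T$. By \eqref{eq:lead} each $\chi_w$ is regular on $T_\sigma$, and $|\chi_w(p+i\xi)|\le|\chi_w(p)|$ for $p\in\cD$ and $\xi\in\sigma$. So for compact $K\subset\cD$ the series converges uniformly on the closure of $K+i\sigma$. Hence $h_\sigma$ is holomorphic on $\cD_\sigma$.

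The character $\chi_w$ is trivial only for $w=w_\sigma$, as one sees from its dependence on $z$. The average of $h_\sigma$ over any orbit of the compact torus is therefore $\pm1$. Every boundary component is a union of such orbits, so $h_\sigma$ does not vanish identically on any of them. On $\cD$ its divisor is $\Theta$, so on $\cD_\sigma$ its divisor is $\Tbar$.
\end{proof}

\subsection{The duplication formula}

Here is the precise form of the key formula that we use. Metrise $\omega$ and $\cO(\Theta)$ by $\|dz\|^2=\det\im\tau$ and
\begin{equation}\label{eq:norm}
\|1_\Theta\|(\tau,z)=(\det\im\tau)^{1/4}\exp\bigl(-\pi\,(\im\tau)^{-1}[\im z]\bigr)\,|\vartheta(\tau,z)|.
\end{equation}

\begin{theorem}[{Moret-Bailly \cite[Th\'eor\`emes~0.2 and~3.3]{mb}}]\label{thm:mb}
There is an isomorphism $e^*\cO(8\Theta)\cong\omega^{\otimes4}$ on the stack $N_g$ over $\Z$. Any such isomorphism has constant norm on $N_g(\CC)$.
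\end{theorem}

This isomorphism defines \eqref{eq:key}. Let $f$ be the resulting section of $L^{\otimes8}\otimes\pi^*\omega^{\otimes4}$ on $U$, with divisor $8\Theta$. Since $[2]^*L\cong L^{\otimes4}$, the quotient
\[
r=[2]^*f/f^4
\]
is a rational section of $\pi^*\obar^{\otimes-12}$.

\begin{proposition}\label{prop:dup}
On $X_{2,\CC}$ the function $8([2]^*\tinv-4\tinv)$ is sPL, and
\[
\dv r=8\bigl([2]^*\Tbar-4\Tbar\bigr)+\dv 8\bigl([2]^*\tinv-4\tinv\bigr).
\]
\end{proposition}

\begin{proof}
Give $L$ the metric induced by \eqref{eq:norm}. Its curvature is translation invariant on the fibres of $\pi$. The logarithm of the norm of $[2]^*L\cong L^{\otimes4}$ is thus harmonic on each fibre and zero at the origin, so this isomorphism is an isometry. By Theorem~\ref{thm:mb}, $\|f\|$ is a constant multiple of $\|1_\Theta\|^8$. The exponential factors of \eqref{eq:norm} cancel in $\|r\|$, which is therefore a constant multiple of $(\det\im\tau)^{-6}|\vartheta(\tau,2z)|^8|\vartheta(\tau,z)|^{-32}$. A meromorphic function of constant modulus is constant, so
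\[
r=C\,\frac{\vartheta(\tau,2z)^8}{\vartheta(\tau,z)^{32}}\;dz^{\otimes-12}\qquad\text{for some }C\in\CC^\times .
\]

The cones of $X_2$ are the intersections $\sigma\cap[2]^{-1}\sigma'$, where $\sigma$ and $\sigma'$ are cones of $X$. On the corresponding chart we get
\[
r=C\,\frac{[2]^*h_{\sigma'}^8}{h_\sigma^{32}}\;\ee\bigl(8\mu_{w_{\sigma'}}\circ[2]-32\mu_{w_\sigma}\bigr)\;dz^{\otimes-12}.
\]
By Proposition~\ref{prop:series} the fraction has divisor $8([2]^*\Tbar-4\Tbar)$, and by (T3) $dz$ is a generator. The remaining factor is a character of $T$. Its exponent equals $8([2]^*\tinv-4\tinv)$ on our cone, by \eqref{eq:lead}, \eqref{eq:tinv} and the identity $b[2v]=4b[v]$.
\end{proof}

\section{The pure theta divisor and the key formula}\label{sec:proof}

Write $(\fM,\lambda)=L^{\pure,\otimes8}\otimes\pi^*\obar^{\otimes4}$. This is a log b-line bundle on $X$, defined over $\Z$, and $f$ identifies its restriction to $U$ with $\cO(8\Theta)$.

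\subsection{The complex case}

\begin{proposition}\label{prop:complex}
On $X_\CC$ the function $\tinv$ is continuous, and there is an isomorphism $(\fM,\lambda)\cong\cO(8\Tbar)(8\tinv)$ taking $f$ to $1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:series} and Lemma~\ref{lem:smooth} there is a continuous conical function $\gamma$ on $X_\CC$ and an isomorphism $(\fM,\lambda)\cong\cO(8\Tbar)(\gamma)$ taking $f$ to $1$. Pull it back along $[2]$ and divide by its fourth power. As $L^{\pure}$ is pure, the result is an isomorphism
\[
\pi^*\obar^{\otimes-12}\cong\cO\bigl(8([2]^*\Tbar-4\Tbar)\bigr)\bigl([2]^*\gamma-4\gamma\bigr)
\]
on $X_{2,\CC}$ taking $r$ to $1$. Comparison with Proposition~\ref{prop:dup} gives
\[
[2]^*\gamma-4\gamma=8\bigl([2]^*\tinv-4\tinv\bigr).
\]
So the bounded function $c=\gamma-8\tinv$ satisfies $[2]^*c=4c$, and it vanishes by Lemma~\ref{lem:tate}.
\end{proof}

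\subsection{Proof of the main theorem}

By Proposition~\ref{prop:complex} and Lemma~\ref{lem:q}(a), the function $\tinv$ is continuous on $X$, and $\lambda(s)-8\tinv$ is sPL for every frame $s$ of $\fM$. Hence
\[
\mathcal M=(\fM,\lambda-8\tinv)
\]
is a line bundle on $X$. Its rational section $f$ has divisor $8\Theta$ on $U$ and $8\Tbar$ on $X_\CC$.

We claim that $f$ is a regular section of $\mathcal M$ which cuts out the schematic closure of $8\Theta$. Working locally, let $s$ generate $\mathcal M$ and put $H=f/s$. This function is regular on $U$ and on $X_\CC$, so it is regular on $X$ by Lemma~\ref{lem:q}(b). It is not a zero divisor, because this holds on $U$. Now let $F$ be a regular function on $X$ that vanishes on the subscheme $8\Theta$ of $U$. Then $F/H$ is regular on $U$. It is regular on $X_\CC$ too, since $X_\CC$ is normal and $H$ does not vanish identically on any component of its boundary. By Lemma~\ref{lem:q}(b) again, $H$ divides $F$. This proves the claim.

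The schematic closure of $8\Theta$ is therefore a Cartier divisor. It has no component in the boundary, so its Weil divisor is $8\Tbar$. Any other Cartier divisor extending $8\Theta$ with this Weil divisor agrees with it on $U$ and on the normal stack $X_\CC$. By Lemma~\ref{lem:q}(b), the ratio of their local equations and its inverse are both regular, so the two divisors are equal. This proves (i).

The claim also gives an isomorphism $\mathcal M\cong\cO(8\Tbar)$ taking $f$ to $1$. Twisting by $8\tinv$ we obtain
\[
L^{\pure,\otimes8}\otimes\pi^*\obar^{\otimes4}=\mathcal M(8\tinv)\cong\cO(8\Tbar)(8\tinv)=\cO(8\Theta^{\pure}).
\]
This isomorphism of log b-line bundles extends \eqref{eq:key}. By Proposition~\ref{prop:pure} it induces the asserted isomorphism of adelic line bundles, which proves (ii). \qed

\begin{remark}
Proposition~\ref{prop:series} holds, with the same function $h_\sigma$, for every rational polyhedral subcone of $\sigma$. The argument above then shows that the pullback of $8\Tbar$ to a subdivision of $X$ is again the schematic closure of $8\Theta$. So it makes no difference whether the b-divisor $\Tbar$ is formed by pulling back from $X$ or by taking the closure on each subdivision.
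\end{remark}

\begin{example}
Let $g=1$ and $\rho=\epsilon=1$, so that $\Theta$ is the zero section. On the cone $\sigma=\{0\le l\le b\}$ we can take $w_\sigma=0$. In the toric coordinates $x=\ee(z)$ and $y=\ee(\tau-z)$ we find
\[
h_\sigma=\sum_{w\in\Z}(-1)^wx^{w(w+1)/2}y^{w(w-1)/2}=1-x-y+\cdots,\qquad \tinv=\frac{(l-b/2)^2}{2b}.
\]
The discriminant identifies $\obar^{\otimes12}$ with $\cO(\dv b)$, so on this cone the theorem says that $L^{\pure}$ is $\cO(\Tbar)$ twisted by $\tinv-b/24$. This function equals $\frac b2B_2(l/b)$, where $B_2$ is the second Bernoulli polynomial. We recover the correction term in Tate's formula for the local height on an elliptic curve with multiplicative reduction.
\end{example}

\end{document}
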